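\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Number variance of dilated polynomial sequences]{A short proof of the almost sure asymptotics for the number variance of dilated polynomial sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an integer polynomial of degree $d\ge 2$. Aistleitner and Yesha showed that for almost every $\alpha$ the first $N$ points of $(\alpha p(n))_{n=1}^\infty$ modulo 1 have Poissonian number variance, uniformly over all interval lengths $S\le(\log N)^{-c}$. Their argument allows any $c>32$ when $d=2$ and any $c>3$ when $d\ge3$. We give a short, elementary and self-contained proof, which allows any $c>2$ and any $c>1$, respectively. It needs neither bounds for GCD sums nor the paucity theorems for equal sums of polynomial values.
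\end{abstract}

\maketitle

\section{Introduction}

Let $x_1,x_2,\dots$ be integers, and let $\alpha\in[0,1]$. For $0\le S\le1$, write $\chi_S$ for the indicator function of $[-S/2,S/2)+\mathbb Z$. An arc of length $S$ with a uniformly random center contains on average $NS$ of the points $\alpha x_1,\dots,\alpha x_N$ mod 1. The mean square deviation from this average,
\[
V=V(N,S,\alpha):=\int_0^1\Bigg(\sum_{n=1}^N\big(\chi_S(\alpha x_n-y)-S\big)\Bigg)^2dy,
\]
is the \emph{number variance}. For independent uniform points its expectation is $NS(1-S)$, and the number variance is called \emph{Poissonian} in a range of small $S$ if $V\sim NS$ there.

When $x_n$ is a power $n^d$ with $d\ge2$, the metric theory of such statistics begins with Rudnick and Sarnak \cite{rs}, who treated the pair correlation, that is, the scale $S\asymp1/N$. Li and Yesha \cite{ly} obtained Poissonian number variance for $S=N^{-\beta}$ with fixed $1/2<\beta\le1$. The main theorem of Aistleitner and Yesha \cite[Theorem 1.1]{ay} covers every polynomial of degree at least 2, and all $S$ up to a negative power of $\log N$ simultaneously. We prove it in the following form.

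\begin{thm}\label{thm:main}
Let $x_n=p(n)$, where $p\in\mathbb Z[x]$ has degree $d\ge2$. Fix $c>2$ if $d=2$, and $c>1$ if $d\ge3$. Then for almost every $\alpha\in[0,1]$,
\[
V=NS+o(NS)\qquad\text{as }N\to\infty,
\]
uniformly for $0\le S\le(\log N)^{-c}$.
\end{thm}

The conditions obtained in \cite{ay} are $c>32$ and $c>3$, so the range above is wider in every degree. We do not claim that it is optimal. For comparison, Aistleitner, H\"ormann and Manskova \cite{ahm} recently showed that for independent random points the exact range is $S=o(1/\log\log N)$.

The only earlier proof we know of is the one in \cite{ay}. It decomposes the test function along the binary digits of $S$, and treats each piece with a maximal inequality and with bounds for GCD sums. For $d=2$ it also splits the differences $p(n)-p(m)$ into classes according to their multiplicity. For $d\ge3$ it relies on the theorems of Wooley \cite{wooley}, Browning \cite{browning}, and Browning and Heath-Brown \cite{bhb} on the paucity of non-trivial solutions of $p(n_1)+p(n_2)=p(n_3)+p(n_4)$.

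We keep the general plan of bounding a second moment in $\alpha$ by an additive energy, as in \cite{all,ay,ly,rs}, but use none of these tools. Three observations replace them.
\begin{enumerate}
\item One summation by parts bounds the error in $V$ by a power of $S$ times a function of $\alpha$ that does not depend on $S$. This gives the uniformity in $S$ at once.
\item The quantity $\sqrt V$ is a norm, so the triangle inequality controls its dependence on $N$.
\item For $d\ge3$ we do not need most differences $p(n)-p(m)$ to have a \emph{unique} representation. A bounded number is enough. This is much easier, because among many representations there are two whose gaps $n-m$ have a large common divisor.
\end{enumerate}
Apart from basic analysis and congruences, we quote only two textbook facts. The first is the divisor bound $\tau(u)\ll_\eta u^\eta$, valid for every $\eta>0$. The second is B\'ezout's theorem: two coprime polynomials in $\mathbb C[x,y]$ of degree at most $d$ have at most $d^2$ common zeros.

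Several individual steps are borrowed. The Fourier expansion of $V$ is standard (see \cite[Section 2]{ly}), and Section \ref{sec:proof} is a version of Kolmogorov's dyadic chaining. Counting roots modulo the radical of the modulus follows \cite[Section 5]{ay}. Extracting the common divisor of two gaps is part of Hooley's approach to equal sums of powers \cite{hooley}. Browning \cite[Section 3]{browning} handles large common divisors by counting points on plane curves, detecting lines by comparing coefficients. We do the same, using Jarn\'ik's elementary argument \cite{jarnik} for the count. Observation (3) removes the case of small common divisors, which is the hard part of \cite{browning}. The pigeonhole principle behind it is familiar from work on divisors in residue classes \cite{lenstra} and on lattice points on short arcs \cite{cc}.

Section \ref{sec:prep} bounds the error in $V$ in terms of a weighted additive energy, and states the estimate that we need for this energy. Section \ref{sec:proof} deduces Theorem \ref{thm:main}. The energy estimate is proved in Section \ref{sec:two} for $d=2$ and in Section \ref{sec:three} for $d\ge3$.

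\section{Preparations}\label{sec:prep}

For a finite set $I\subset\mathbb N$, define $V_I$ in the same way as $V$, but with the sum over $n\in I$. A single point has $V_{\{n\}}=S(1-S)$, and the triangle inequality in $L^2(dy)$ gives
\begin{equation}\label{eq:triangle}
\big|\sqrt{V_{I\cup I'}}-\sqrt{V_I}\big|\le\sqrt{V_{I'}}\qquad\text{for disjoint }I,I'.
\end{equation}
In particular, deleting a fixed number $n_0$ of initial points changes $\sqrt V$ by at most $n_0\sqrt S=o(\sqrt{NS})$. Also, $V$ does not change when $p$ is replaced by $-p$. Passing to $\pm p(x+n_0)$, we may therefore assume from now on that \emph{all coefficients of $p$ are positive}. Then $p(x)$ and $p(x+h)-p(x)$, for $h\ge1$, are strictly increasing on $[0,\infty)$.

Fix $0<\ve<1/2$. Implied constants may depend on $p$ and $\ve$. We use the weight
\[
\sigma(u):=\sum_{q\mid u}q^{-\ve},
\]
which satisfies $1\le\sigma(u)\le\tau(u)$ and $\sigma(uv)\le\sigma(u)\sigma(v)$. Moreover,
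\begin{equation}\label{eq:sigma}
\sum_{u\le X}\sigma(u)\le\sum_{u\le X}\sigma(u)^2\le X\sum_{q,q'\ge1}\frac{(qq')^{-\ve}}{\lcm(q,q')}\le\zeta(1+\ve)^3X,
\end{equation}
where the last step follows on extracting $\gcd(q,q')$. Define the representation numbers and the weighted energy by
\[
r_I(u):=\#\{(m,n)\in I^2:\ p(n)-p(m)=u\},\qquad E(I):=\sum_{u\ge1}\sigma(u)\,r_I(u)^2.
\]

\begin{lem}\label{lem:Z}
For every finite $I\subset\mathbb N$ there is a measurable function $Z_I:[0,1]\to[0,\infty]$ such that $\int_0^1Z_I(\alpha)^2\,d\alpha\ll E(I)$ and
\[
\big|V_I-|I|\,S(1-S)\big|\ll S^{3/2-\ve}Z_I(\alpha)\qquad\text{for all $\alpha$ and all }0<S\le1.
\]
\end{lem}

\begin{proof}
Put $e(t)=e^{2\pi it}$, $K(t)=\big(\frac{\sin\pi t}{\pi t}\big)^2$ and $w_j=S^2K(jS)$. By Parseval's identity in $y$,
\[
V_I=2\sum_{j\ge1}w_j\Big|\sum_{n\in I}e(j\alpha p(n))\Big|^2.
\]
The case $|I|=1$ shows that $2\sum_{j\ge1}w_j=S(1-S)$. Expanding the square and summing by parts, we get
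\[
V_I-|I|\,S(1-S)=4\operatorname{Re}\sum_{J\ge1}(w_J-w_{J+1})D_J(\alpha),\qquad D_J(\alpha):=\sum_{j=1}^J\sum_{u\ge1}r_I(u)e(ju\alpha).
\]
There is no boundary term, since $w_J\le J^{-2}$ and $|D_J|\le J|I|^2$. For $t>0$ we have $|K'(t)|\ll\min(1,t^{-2})\le t^{-3/2-\ve}$, so $|w_J-w_{J+1}|\ll S^{3/2-\ve}J^{-3/2-\ve}$. The pointwise bound thus holds with
\[
Z_I:=\sum_{J\ge1}J^{-3/2-\ve}|D_J|.
\]
A positive integer $v$ has at most $J^\ve\sigma(v)$ divisors $j\le J$. Hence, by Parseval's identity in $\alpha$, the Cauchy--Schwarz inequality and \eqref{eq:sigma},
\[
\|D_J\|_2^2=\sum_{v\ge1}\Big(\sum_{j\mid v,\ j\le J}r_I(v/j)\Big)^2\le J^\ve\sum_{j\le J}\sum_{u\ge1}\sigma(ju)\,r_I(u)^2\ll J^{1+\ve}E(I).
\]
Therefore $\|Z_I\|_2\ll E(I)^{1/2}\sum_{J\ge1}J^{-1-\ve/2}\ll E(I)^{1/2}$.
\end{proof}

All the arithmetic is contained in the next statement. Set $\kappa=1$ if $d=2$, and $\kappa=0$ if $d\ge3$.

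\begin{prop}\label{prop:energy}
Let $N\ge2$, and let $I\subset\{1,\dots,N\}$ consist of $H$ consecutive integers. Then
\[
E(I)\ll H^{3/2}N^{1/2}(\log N)^\kappa.
\]
\end{prop}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Since $c>1+\kappa$, we can choose $\ve$ so small that
\begin{equation}\label{eq:eps}
c\,(1/2-\ve)>(1+\kappa)/2+\ve.
\end{equation}
In this section, intervals are non-empty intervals of integers. For $k\ge1$, let $B_k$ be the largest power of 2 not exceeding $2^kk^{-\ve}$. Let $\mathcal F_k$ consist of those subintervals of $(0,2^k]$ that are either \emph{dyadic}, of the form $(i2^l,(i+1)2^l]$ with integers $i,l\ge0$, or \emph{initial}, of the form $(0,iB_k]$ with an integer $i\ge1$. For $I\in\mathcal F_k$ write $\theta_I=|I|/2^k$. There are $2^l$ dyadic intervals with $\theta_I=2^{-l}$ for each $l\le k$, and at most $2k^\ve$ initial intervals. Thus $\sum_{I\in\mathcal F_k}\theta_I^{5/4}\ll k^\ve$.

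Lemma \ref{lem:Z} and Proposition \ref{prop:energy} give $\int_0^1Z_I^2\,d\alpha\ll4^kk^\kappa\theta_I^{3/2}$ for $I\in\mathcal F_k$, and so
\[
\int_0^1\sum_{k\ge1}\sum_{I\in\mathcal F_k}\frac{Z_I(\alpha)^2}{4^k\,k^{1+\kappa+2\ve}\,\theta_I^{1/4}}\,d\alpha\ll\sum_{k\ge1}k^{-1-\ve}<\infty.
\]
For almost every $\alpha$ the series under the integral converges. Fix such an $\alpha$. The terms of the series are then bounded, which means that
\[
Z_I(\alpha)\ll_\alpha2^k\,k^{(1+\kappa)/2+\ve}\,\theta_I^{1/8}\qquad(k\ge1,\ I\in\mathcal F_k).
\]
Let $2^{k-1}<N\le2^k$ and $0<S\le(\log N)^{-c}$; the case $S=0$ is trivial. By Lemma \ref{lem:Z} and \eqref{eq:eps},
\begin{equation}\label{eq:family}
V_I=|I|\,S(1-S)+o\big(NS\,\theta_I^{1/8}\big)\qquad\text{as }N\to\infty,
\end{equation}
uniformly in $S$ and in $I\in\mathcal F_k$.

For large $N$, the binary expansion of $N$ splits $(0,N]$ into an initial interval $I_0$ with $|I_0|>N-B_k$ and dyadic intervals $I_1,\dots,I_s$ of distinct lengths less than $B_k$. By \eqref{eq:family} we have $V_{I_0}=(1+o(1))NS$, and $V_{I_i}\ll NS\,\theta_{I_i}^{1/8}$ for $i\ge1$. Now \eqref{eq:triangle} yields
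\[
\big|\sqrt V-\sqrt{V_{I_0}}\big|\ll\sqrt{NS}\,\sum_{i=1}^s\theta_{I_i}^{1/16}\ll\sqrt{NS}\;k^{-\ve/16}.
\]
Hence $V=(1+o(1))NS$, uniformly in $S$. \qed

\section{Energy of polynomial sequences: the quadratic case}\label{sec:two}

\begin{proof}[Proof of Proposition \ref{prop:energy} for $d=2$]
Let $p(x)=a_2x^2+a_1x+a_0$. For $m<n$ in $I$ we have $p(n)-p(m)=hl$, where $h=n-m$ and $l=a_2(m+n)+a_1$. The pair $(h,l)$ determines $(m,n)$. Here $1\le h\le H$, while $l$ lies in a fixed interval of $O(H)$ positive integers of size $O(N)$. With the variables in these ranges,
\[
E(I)\le\sum_{hl=h'l'}\sigma(hl).
\]
Put $g=\gcd(h,h')$. Each solution of $hl=h'l'$ has the form
\[
h=ga,\qquad h'=gb,\qquad l=bf,\qquad l'=af,
\]
and $\sigma(hl)\le\sigma(a)\sigma(b)\sigma(g)\sigma(f)$. By symmetry it suffices to consider $a\le b$.

Fix $b\le H$. Then $g\le H/b$, and $f$ is confined to a set of $O(H/b)$ integers of size $O(N/b)$. By \eqref{eq:sigma}, combined with Cauchy--Schwarz for the sum over $f$,
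\[
\sum_a\sigma(a)\ll b,\qquad\sum_g\sigma(g)\ll\frac Hb,\qquad\sum_f\sigma(f)\ll\frac{(HN)^{1/2}}b.
\]
Multiplying these bounds, and using \eqref{eq:sigma} with partial summation, we obtain
\[
E(I)\ll H^{3/2}N^{1/2}\sum_{b\le H}\frac{\sigma(b)}b\ll H^{3/2}N^{1/2}\log N.\qedhere
\]
\end{proof}

\section{Energy of polynomial sequences: degree 3 and higher}\label{sec:three}

Let $d\ge3$. We call $h=n-m$ the \emph{gap} of a representation $u=p(n)-p(m)$ of an integer $u\ge1$. The gap divides $u$, and by monotonicity it determines the representation. In particular, $r_I(u)\le\tau(u)$.

Let $A$ be the leading coefficient of $p$, and put $C=dA$. Suppose that $f\in\mathbb Z[x]$ has degree at most $d$ and leading coefficient $A$ or $dA$. Then $f$ has at most $C$ roots modulo any prime $\ell$: this is trivial for $\ell\le C$, and for $\ell>C$ there are at most $d$ roots. Write $\omega(q)$ for the number of primes dividing $q$, and $\rad(q)$ for their product. By the Chinese remainder theorem,
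\begin{equation}\label{eq:roots}
\text{the integers $x$ with $q\mid f(x)$ lie in at most $C^{\omega(q)}$ classes modulo $\rad(q)$.}
\end{equation}
Put $\rho(q)=C^{\omega(q)}/\rad(q)$. For every $\eta>0$,
\begin{equation}\label{eq:rho}
\sum_{q\ge1}\frac{\rho(q)}{q^\eta}=\prod_{\ell\text{ prime}}\Big(1+\frac C{\ell(\ell^\eta-1)}\Big)<\infty,\qquad\text{and hence}\qquad\sum_{q\le N}\rho(q)\ll_\eta N^\eta.
\end{equation}

The main point is that few integers have many representations.

\begin{lem}\label{lem:few}
Let $R=2d+2$ and $\delta=1/(4R^2)$. There are $O(N^{2-\delta})$ integers $u\ge1$ with $r_{\{1,\dots,N\}}(u)\ge R$.
\end{lem}

The proof needs one geometric fact, which is the only place where $d\ge3$ is used.

\begin{lem}\label{lem:curve}
There is an $h_0=h_0(p)$ with the following property. Let $h_0<h<h'$ and
\[
P(x,y)=\big(p(x+h)-p(x)\big)-\big(p(y+h')-p(y)\big).
\]
Then for all $s,t>0$ the system $P(x,y)=P(x+s,y+t)=0$ has at most $d^2$ solutions.
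\end{lem}

\begin{proof}
The assertion is unaffected by translating the curve $P=0$. We may thus scale and translate $p$ to the form $x^d+\beta x^{d-2}+\cdots$ with real coefficients, and take $P(x,y)=F_h(x)-F_{h'}(y)$, where
\begin{gather*}
F_h(x)=p(x+h/2)-p(x-h/2)=dh\big(x^{d-1}+\gamma(h)x^{d-3}+\cdots\big),\\
\gamma(h)=\frac{(d-1)(d-2)}{24}h^2+\frac{d-2}d\beta.
\end{gather*}
Choose $h_0>0$ with $\gamma(h_0)>0$, so that $0<\gamma(h)<\gamma(h')$.

By B\'ezout's theorem, it suffices to show that $P(x,y)$ and $P(x+s,y+t)$ have no common irreducible factor $G\in\mathbb C[x,y]$. Suppose they do. Then $G(x,y)$ and $G(x-s,y-t)$ are irreducible factors of $P$ with the same leading homogeneous part. The leading part $d(hx^{d-1}-h'y^{d-1})$ of $P$ is squarefree, so these two factors are equal. Starting from any zero of $G$ and repeatedly adding $(s,t)$, we find infinitely many zeros of $P$ on a line of slope $\lambda=t/s>0$. Hence
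\[
F_h(x)=F_{h'}(\lambda x+\mu)
\]
identically, for some $\mu\in\mathbb C$. The coefficients of $x^{d-1}$, $x^{d-2}$ and $x^{d-3}$ give in turn $\lambda^{d-1}=h/h'<1$, then $\mu=0$, and then $\gamma(h')=\lambda^2\gamma(h)<\gamma(h)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:few}]
Let $N$ be so large that $N^{1/2}>h_0$ and $p(N)\le N^{d+1/2}$. At most $N^{3/2}$ integers $u$ have a representation with gap at most $N^{1/2}$, and we discard them. Each remaining $u$ counted in the lemma has $R$ distinct gaps $h_1,\dots,h_R>N^{1/2}$, all dividing $u$. Comparing the exponents of each prime, we see that
\[
N^{d+1}<\prod_ih_i\le\lcm(h_1,\dots,h_R)\prod_{i<j}\gcd(h_i,h_j)\le N^{d+1/2}\prod_{i<j}\gcd(h_i,h_j).
\]
There are fewer than $R^2/2$ pairs $i<j$, so two of the gaps, say $h<h'$, have $g:=\gcd(h,h')>N^{1/R^2}$. It is therefore enough to count, for all such $h,h'\in(N^{1/2},N]$, the solutions of
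\begin{equation}\label{eq:curve}
p(m+h)-p(m)=p(m'+h')-p(m'),\qquad1\le m,m'\le N.
\end{equation}

Fix $h=ga$ and $h'=gb$. The polynomial $f_h(x)=(p(x+h)-p(x))/h$ has integer coefficients and leading coefficient $dA$, and \eqref{eq:curve} reads $af_h(m)=bf_{h'}(m')$. As $a$ and $b$ are coprime, $b\mid f_h(m)$ and $a\mid f_{h'}(m')$. By \eqref{eq:roots}, the solutions fall into at most $C^{\omega(a)+\omega(b)}$ classes, on each of which $m\bmod\rad(b)$ and $m'\bmod\rad(a)$ are constant.

List the solutions $(m,m')$ in one class by increasing $m$; then $m'$ increases too. Consider the steps $(s,t)$ from each solution to the next. Here $s$ is a positive multiple of $\rad(b)$, and $t$ is a positive multiple of $\rad(a)$. Each coordinate increases by at most $N$ in total, so at most $2g^{2/3}$ steps have $\max(s,t)>Ng^{-2/3}$. The other steps take at most
\[
M:=\frac{N^2g^{-4/3}}{\rad(a)\rad(b)}
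\]
different values, and by Lemma \ref{lem:curve} each value occurs at most $d^2$ times. Since $a,b\le N/g$, we have $M\ge g^{2/3}$. The class therefore contains at most $1+2g^{2/3}+d^2M\ll M$ solutions.

Thus \eqref{eq:curve} has $O(N^2g^{-4/3}\rho(a)\rho(b))$ solutions. By \eqref{eq:rho} with $\eta=1/(24R^2)$, the total over all $g,a,b$ is
\[
\ll N^2\Big(\sum_{a\le N}\rho(a)\Big)^2\sum_{g>N^{1/R^2}}g^{-4/3}\ll N^{2+2\eta-1/(3R^2)}=N^{2-\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy} for $d\ge3$]
By Lemma \ref{lem:few}, the number of $u\ge1$ with $r_I(u)\ge R$ is
\[
\ll\min(H^2,N^{2-\delta})\le H^{3/2}N^{1/2-\delta/4}.
\]
Each of them satisfies $u\le p(N)$, and so contributes at most $\tau(u)^3\ll N^{\delta/4}$ to $E(I)$. Their total contribution is thus $O(H^{3/2}N^{1/2})$.

The remaining $u$ contribute at most
\[
R\sum_{u\ge1}\sigma(u)\,r_I(u)=R\sum_{\substack{m,n\in I\\m<n}}\ \sum_{q\mid p(n)-p(m)}q^{-\ve}.
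\]
By the divisor bound, the terms with $q>H$ add up to $O(H^{2-\ve}N^\ve)$. For $q\le H$ and fixed $m$, we apply \eqref{eq:roots} to $p(x)-p(m)$, and find at most $2H\rho(q)$ values $n\in I$ with $q\mid p(n)-p(m)$. By \eqref{eq:rho}, the terms with $q\le H$ therefore add up to
\[
\ll H^2\sum_{q\ge1}\rho(q)q^{-\ve}\ll H^2.
\]
Since $H\le N$ and $\ve<1/2$, both bounds are $O(H^{3/2}N^{1/2})$. This proves the proposition, and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
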